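\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand\Av{\operatorname{Av}}
\newcommand\denom{\operatorname{denom}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\eps{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof for shifted primes]{A short proof of the power saving in S\'ark\"ozy's theorem for shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green proved that a subset of $\{1,\dots,N\}$ whose differences avoid the shifted primes $p-1$ has size $O(N^{1-c})$. We give a short unconditional proof from classical estimates.
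\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\part{Introduction}

\section{Introduction}

Write $\delta(N)$ for the maximum of $|A|/N$ over all $A \subset \{1,\dots,N\}$ such that $A-A$ avoids the numbers $p-1$, $p$ prime. S\'ark\"ozy \cite{sarkozy} showed in 1978 that $\delta(N) \to 0$. Better rates of decay were found by Lucier \cite{lucier}, by Ruzsa and Sanders \cite{rs} and by Wang \cite{wang}, who reached $\delta(N) \ll \exp(-c(\log N)^{1/3})$. Green \cite{green} then obtained a power saving.

\begin{theorem}[Green]\label{main}
There is an absolute constant $c>0$ such that $\delta(N) \ll N^{-c}$.
\end{theorem}

Green deduced this from a quantitative form of the van der Corput property, for which see \cite{kmf} and \cite[Chapter 2]{montgomery}. Let $\gamma(N)$ be the infimum of $a_0$ over all real cosine polynomials
\begin{equation}\label{cosine}
G(\theta) = a_0 + \sum_{p \leq N} a_{p-1}\cos(2\pi(p-1)\theta)
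\end{equation}
which are non-negative and have $G(0)=1$.

\begin{theorem}[Green]\label{vdc}
There is an absolute constant $c>0$ such that $\gamma(N) \ll N^{-c}$.
\end{theorem}

The proof in \cite{green} occupies about eighty pages. Here we prove both theorems, with effective constants, in a few. No result of \cite{green} is assumed. From prime number theory we take Vinogradov's estimate, the explicit formula, and the facts about zeros of $L$-functions that underlie Linnik's theorem. These are stated in Section \ref{sec-zeros}, and all of them are inputs to \cite{green} as well. We do not compute $c$; Thorner and Zaman \cite{tz} showed that Green's argument allows $c = 10^{-18}$.

Shorter arguments were already known under the Generalised Riemann Hypothesis: one in a manuscript of Green \cite{green-grh}, and one, written for $p+1$, by Gu and Nguy\^en \cite{gn}. Both require the evaluation of a triple correlation of sieve-type weights. A recent preprint \cite{openai} announces a zero-free half-plane for all Dirichlet $L$-functions, which could stand in for GRH, but only by moving the difficulty into a much deeper theorem. We use neither that result nor the absence of Siegel zeros, and we need no triple correlations.

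Several of the ideas below are Green's. Section \ref{sec-sketch} says which, and explains where the savings come from.

\emph{Notation.} Throughout, $N$ is sufficiently large and $p$ is prime. We write $X \lessapprox Y$, or $X = \tilde O(Y)$, for $|X| \ll (\log N)^{O(1)}Y$. As usual $e(\theta) = e^{2\pi i\theta}$, square brackets denote least common multiples, and $\omega(n)$ counts the distinct prime factors of $n$. The reduced denominator of $\lambda \in \Q$ is $\denom(\lambda)$, and the mean of a periodic function $f$ on $\Z$ is $\Av f$.

The letter $\chi$ always denotes a \emph{primitive} Dirichlet character, and $\chi_0$ is the character of conductor $1$. Nontrivial zeros of $L$-functions are written $\rho = 1-\sigma+i\gamma$.

\section{Majorants by trigonometric polynomials}

We first recall why $\delta(N) \leq 2\gamma(N)$, so that Theorem \ref{vdc} implies Theorem \ref{main}. Let $A$ and $G$ be as in the definitions of these quantities. For $a,a' \in A$ and $p \leq N$, the integers $a-a'\pm(p-1)$ are non-zero and of absolute value less than $2N$. Therefore
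\[ a_0|A| = \frac{1}{2N}\sum_{j=0}^{2N-1} G\Big(\frac{j}{2N}\Big)\Big|\sum_{a \in A} e\Big(\frac{aj}{2N}\Big)\Big|^2 \geq \frac{|A|^2}{2N}, \]
as required.

Let $\mathscr{P}$ be the complex span of the functions $\theta \mapsto e((p-1)\theta)$, $p \leq N$. This space is invariant under translation, which leads to the following criterion.

\begin{proposition}\label{criterion}
Let $\eps>0$, and let $\mathscr{F}$ be a family of functions from $\R/\Z$ to $[0,1]$. Suppose that each $F \in \mathscr{F}$ satisfies an inequality
\begin{equation}\label{contract}
F(\theta) \leq \eps + \Re P(\theta) + \sum_j \alpha_j F_j(\theta-\xi_j) \qquad \text{for all } \theta,
\end{equation}
where $P \in \mathscr{P}$, the sum is finite, $F_j \in \mathscr{F}$, $\xi_j \in \R$, $\alpha_j \geq 0$ and $\sum_j \alpha_j \leq \frac12$. Then $\gamma(N) \leq 3\eps/F(0)$ for every $F \in \mathscr{F}$ with $F(0)>0$.
\end{proposition}

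\begin{proof}
Call $a \geq 0$ admissible if every $F \in \mathscr{F}$ has a majorant of the form $a + \Re P$ with $P \in \mathscr{P}$. Certainly $1$ is admissible. If $a$ is admissible then so is $\eps + a/2$, as we see by inserting majorants for the $F_j$ into \eqref{contract}. After finitely many repetitions we find that $3\eps$ is admissible.

If $F \leq 3\eps + \Re P$, then $3\eps + \frac12\Re(P(\theta)+P(-\theta))$ is a non-negative polynomial of the shape \eqref{cosine}. Its constant term is $3\eps$ and its value at $0$ is at least $F(0)$. Now divide by that value.
\end{proof}

Both main theorems are thus reduced to the next statement.

\begin{theorem}\label{family}
There is an absolute constant $c>0$ such that, for all large $N$, one can find $\eps$ and $\mathscr{F}$ as in Proposition \ref{criterion}, and $F \in \mathscr{F}$, with $\eps \ll N^{-c}F(0)$.
\end{theorem}

\section{Outline of the argument and plan of the paper}\label{sec-sketch}

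\subsection{Outline of the argument}

We would like to weight the primes so that their exponential sum in $(p-1)\theta$ has essentially non-negative real part. Modulo an odd prime, the function
\begin{equation}\label{u-def}
u_p(x) := 1 + 2\cdot 1_{x \equiv 1\,(p)} - 1_{x \equiv 0\,(p)} - 1_{x \equiv 2\,(p)}
\end{equation}
is a probability density supported on the units, and its Fourier transform about the point $1$ is non-negative. The same is true of the uniform distribution on a class $1$ modulo a prime power. For each even $d$ we form $P_d \in \mathscr{P}$ by restricting to the primes $x \equiv 1 \pmod d$ and weighting them to imitate $u_p$ for $p \nmid d$.

By the explicit formula, $P_d$ is a main term plus a term for each zero of an $L$-function. The real part of the main term dominates a non-negative kernel $\kappa_d$. The term belonging to $\rho$ is dominated by $N^{-\sigma/2}(d/d')^{1/3}$ times a translate of $\kappa_{d'}$, where $d'$ is a multiple of $d$. Zero-density estimates make $\sum_\rho N^{-\sigma/2}$ small. This gives \eqref{contract} for the functions $d^{-1/3}\kappa_d$ when $d$ is at most a small power of $N$, and for larger $d$ the inequality is trivial.

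The following ideas come from \cite{green}: a local weight like \eqref{u-def}; the archimedean weight $x^{-1/2}e^{-x}$; the domination of characters by modulated indicator functions of progressions; and the use of two scales to make an exceptional conductor small. Passing to multiples of that conductor already occurs in \cite{rs}. Three changes account for the difference in length.

First, Green builds a single weight containing a \emph{damping term}, an infinite series indexed by sequences of zeros, which must then be truncated and carried through the analysis. Proposition \ref{criterion} does the job of that series. Since it is applied after all the estimates are finished, we only ever handle one modulus $d$ at a time, and no global approximant to the von Mangoldt function is needed.

Second, we expand the product of the $u_p$ in terms which have mean zero \emph{on the units}. Only divisors of the modulus under consideration then contribute, and truncation costs a divisor bound (Lemma \ref{truncation}). This replaces the correlation estimates of \cite[Sections 9, 10 and 14]{green}. A similar support property, for Ramanujan expansions, is used by Fan, Lott, Magyar, Matolcsi and Ruzsa \cite{cubes} in their work on cubes.

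Third, the domination of characters (Lemma \ref{domination}) follows from the size of Gauss sums and one congruence, of the kind familiar from $p$-adic stationary phase. This replaces \cite[Section 11]{green} and the Postnikov character formula.

\subsection{Plan of the paper}

Section \ref{sec-zeros} collects the classical inputs and fixes the parameters. Sections \ref{sec-periodic} and \ref{sec-arch} treat the periodic and archimedean weights. We evaluate $P_d$ in Section \ref{sec-sums} and prove Theorem \ref{family} in Section \ref{sec-end}.

\part{Preliminaries}

\section{Primes, zeros and the choice of scale}\label{sec-zeros}

\subsection{Classical estimates}

The first input is Vinogradov's estimate \cite[Chapter 25]{davenport}. We have absorbed the proper prime powers into the middle term.

\begin{proposition}\label{vinogradov}
If $(b,k)=1$, $|\alpha - b/k| \leq k^{-2}$ and $x \geq 2$, then
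\[ \sum_{p \leq x} e(p\alpha)\log p \ll \big(xk^{-1/2} + x^{4/5} + (xk)^{1/2}\big)\log^4 x. \]
\end{proposition}

The second is the explicit formula \cite[Proposition 5.25]{ik}, together with the local count of zeros \cite[Chapters 15 and 16]{davenport}.

\begin{proposition}\label{explicit}
If $\chi$ has conductor $q$ and $2 \leq T \leq x$, then
\[ \sum_{n \leq x}\Lambda(n)\chi(n) = 1_{\chi=\chi_0}\,x - \sum_{|\gamma| \leq T}\frac{x^\rho-1}{\rho} + O\Big(\frac{x\log^2(qx)}{T}\Big), \]
the sum being over nontrivial zeros of $L(s,\chi)$. For real $t$, there are $O(\log(q(|t|+2)))$ nontrivial zeros with $|\gamma-t| \leq 1$.
\end{proposition}

Let $\Xi(T)$ list, with multiplicity, the zeros with $\sigma \leq \frac14$ and $|\gamma| \leq T$ of all $L(s,\chi)$ of conductor at most $T$. Each entry $\rho$ comes with its character $\chi_\rho$. In the third input, part (1) is due to Landau and Page \cite[Corollaries 11.10 and 11.12]{mv}. Part (2) is Bombieri's form \cite[Th\'eor\`eme 14]{bombieri} of Gallagher's log-free density estimate \cite{gallagher}; see also \cite{tz}.

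\begin{proposition}\label{density}
There are effective absolute constants $c_1 \in (0,1)$ and $C_1>0$ such that the following hold for all large $T$.
\begin{enumerate}
\item At most one entry of $\Xi(T)$ has $\sigma < c_1/\log T$. Such an entry is called exceptional. It is a real zero $\rho_1 = 1-\sigma_1$, and if its character has conductor $q_1$ then $\sigma_1 \gg 1/q_1$.
\item For $u>0$, the number of unexceptional entries with $\sigma<u$ is $O(\Delta T^{C_1u})$, where $\Delta = \sigma_1\log T$ if there is an exceptional zero and $\Delta = 1$ otherwise.
\end{enumerate}
\end{proposition}

\subsection{The choice of scale}

Let $\eps_0 \in (0,1)$ be an absolute constant, to be specified in Section \ref{sec-end}.

\begin{lemma}\label{scale}
There is $c_2 = c_2(\eps_0)>0$ such that, for some $T$ with $N^{c_2} \leq T \leq N^{1/4}$, one of the following holds.
\begin{enumerate}
\item \textup{(Unexceptional case.)} We have $\sum_{\rho \in \Xi(T)} N^{-\sigma/2} \leq \eps_0$.
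\item \textup{(Exceptional case.)} There is an exceptional zero $\rho_1 \in \Xi(T)$, with $q_1 \leq T^{1/480}$, and $\sum_{\rho \in \Xi(T)\setminus\{\rho_1\}} N^{-\sigma/2} \leq \eps_0\sigma_1\log T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition \ref{density} at the scale $U = N^\tau$, where $0<\tau \leq \frac14$. Group the unexceptional zeros according to the integer $k \geq 1$ for which $kc_1 \leq \sigma\log U < (k+1)c_1$. Their contribution to $\sum N^{-\sigma/2}$ is
\[ \ll \Delta\sum_{k \geq 1} e^{C_1(k+1)}e^{-kc_1/(2\tau)}, \]
and so is at most $\eps_0\Delta \leq \eps_0$ if $\tau = \tau(\eps_0)$ is small enough. Take $T=U$, unless there is an exceptional zero with $q_1 > U^{1/480}$. In that event take $T = U^{1/480}$. Then $\Xi(T) \subset \Xi(U)\setminus\{\rho_1\}$, and (1) holds.
\end{proof}

Fix this $T$, write $\Xi = \Xi(T)$, and define $R$ and $Q$ by
\[ T = R^{40}, \qquad Q = R^{14}. \]
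In the exceptional case put $\Xi' = \Xi\setminus\{\rho_1\}$ and $\Delta = \sigma_1\log T$. In the unexceptional case put $\Xi' = \Xi$ and $\Delta = q_1 = 1$. Either way,
\begin{equation}\label{scale-facts}
\sum_{\rho \in \Xi'} N^{-\sigma/2} \leq \eps_0\Delta, \qquad \frac{1}{q_1} \ll \Delta \leq 1, \qquad q_1 \leq R^{1/12}.
\end{equation}

\begin{lemma}\label{pnt}
If $\chi$ has conductor at most $T$ and $1 \leq x \leq N$, then
\[ \sum_{p \leq x}\chi(p)\log p = \int_1^x\Big(1_{\chi=\chi_0} - \sum_{\substack{\rho \in \Xi\\ \chi_\rho=\chi}} y^{\rho-1}\Big)dy + \tilde O\Big(\frac{(xN)^{1/2}}{T}\Big). \]
\end{lemma}

\begin{proof}
We have $(x^\rho-1)/\rho = \int_1^x y^{\rho-1}dy \lessapprox x^{1-\sigma}/(1+|\gamma|)$, and the sum of $1/(1+|\gamma|)$ over the nontrivial zeros of $L(s,\chi)$ with $|\gamma| \leq T$ is $\lessapprox 1$. If $x<T$, the sum over $p$ and the integral are therefore both $\lessapprox T \leq N^{1/2}/T$. If $x \geq T$, apply Proposition \ref{explicit}. The proper prime powers and the zeros with $\sigma>\frac14$ contribute $\lessapprox x^{3/4} \leq (xN)^{1/2}/T$.
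\end{proof}

\section{Periodic weights}\label{sec-periodic}

\subsection{Local densities}

It is convenient to centre Fourier transforms at $1$. For periodic $f : \Z \to \C$ and $\lambda \in \Q/\Z$ we put
\[ \widehat f(\lambda) := \Av_x f(x)e(\lambda(x-1)), \quad\text{so that}\quad f(x) = \sum_\lambda \widehat f(\lambda)e(-\lambda(x-1)). \]
Note that $|\widehat f| \leq \Av|f|$, and that if $f$ has period $m$ then $\widehat f(\lambda)=0$ unless $m\lambda \in \Z$. If $\chi$ has conductor $q$, the evaluation of Gauss sums shows that the Fourier coefficients of $\overline\chi$ have modulus at most $q^{-1/2}$. Hence
\begin{equation}\label{gauss}
|(\overline\chi f)^\wedge(\lambda)| \leq q^{-1/2}\|\widehat f\|_1, \qquad\text{where } \|\widehat f\|_1 := \sum_\lambda|\widehat f(\lambda)|.
\end{equation}

We decompose $\lambda = \sum_p\lambda_p$ in $\Q/\Z$, with $\denom(\lambda_p)$ a power of $p$. Similarly $\chi = \prod_p\chi_p$, with $\chi_p$ primitive and of conductor a power of $p$. If $f = \prod_p f_p$, where $f_p$ has period a power of $p$ and is identically $1$ for all large $p$, then the Chinese remainder theorem gives
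\begin{equation}\label{crt}
\widehat f(\lambda) = \prod_p\widehat{f_p}(\lambda_p).
\end{equation}

\begin{definition}
Let $d$ be a positive even integer. If $p^a \,\|\, d$ with $a \geq 1$, put $\nu_{d,p}(x) := p^a1_{x \equiv 1\,(p^a)}$. If $p \nmid d$, put $\nu_{d,p} := u_p$, as in \eqref{u-def}. Define
\[ K_d(\chi,\lambda) := \prod_p(\overline{\chi_p}\,\nu_{d,p})^\wedge(\lambda_p), \qquad K_d(\lambda) := K_d(\chi_0,\lambda). \]
\end{definition}

Each $\nu_{d,p}$ is non-negative, has mean $1$ and vanishes on multiples of $p$. In particular almost all factors of the product equal $1$. For $a \geq 1$ we have $\widehat{\nu_{d,p}}(\lambda) = 1_{p^a\lambda \in \Z}$, while
\[ \widehat{u_p}(\lambda) = \frac{2-2\cos 2\pi\lambda}{p} \qquad\text{if } \denom(\lambda)=p. \]
All these transforms are therefore non-negative. It follows that
\begin{equation}\label{K-basic}
0 \leq K_d(\lambda) \leq K_d(0) = 1,
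\end{equation}
and that $\|\widehat{\nu_{d,p}}\|_1 = \nu_{d,p}(1)$, which is $p^a$ if $a \geq 1$ and $3$ if $p \nmid d$.

\subsection{Dominating characters}

\begin{lemma}\label{domination}
For each even $d$ and each $\chi$ there are a positive multiple $d'$ of $d$ and a rational $\xi$ such that, with an absolute implied constant,
\[ |K_d(\chi,\lambda)| \ll (d/d')^{1/3}K_{d'}(\lambda-\xi) \qquad\text{for all } \lambda. \]
If the conductor of $\chi$ divides $d$, then $K_d(\chi,\lambda) = K_d(\lambda)$.
\end{lemma}

\begin{proof}
The last assertion holds because each $\chi_p$ is then equal to $1$ on the support of $\nu_{d,p}$.

In general, let $p^a \,\|\, d$ and let $\chi_p$ have conductor $p^t$, where $a,t \geq 0$. Define $d'$ by requiring its exponent at $p$ to be $a' := \max(a,t-a)$. Writing $f = \overline{\chi_p}\,\nu_{d,p}$, we shall find $\xi_p$, with denominator a power of $p$, such that
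\begin{equation}\label{local-dom}
|\widehat f(\lambda_p)| \leq B_p\,p^{(a-a')/2}\,\widehat{\nu_{d',p}}(\lambda_p-\xi_p),
\end{equation}
where $B_p=3$ if $a=0<t$ and $B_p=1$ otherwise. The lemma follows on multiplying over $p$, since $\prod_pB_p \leq 3^{\omega(d'/d)} \ll (d'/d)^{1/6}$.

If $t=0$, then \eqref{local-dom} is an equality with $\xi_p=0$. If $a=0<t$, then $a'=t$ and $f$ has period $p^t$, so \eqref{local-dom} with $\xi_p=0$ follows from \eqref{gauss}.

Suppose finally that $a,t \geq 1$. The trivial bound and \eqref{gauss} give
\[ |\widehat f(\lambda_p)| \leq \min(1,p^{a-t/2}) = p^{(a-a')/2}, \]
and it remains to locate the support of $\widehat f$. The order of $1+p^{a'}$ modulo $p^t$ is a power of $p$, so we may choose $\xi_p$ with $e(p^{a'}\xi_p) = \chi_p(1+p^{a'})$. Since $a+a' \geq t$, we have
\[ x+p^{a'} \equiv x(1+p^{a'}) \pmod{p^t} \qquad\text{whenever } x \equiv 1 \pmod{p^a}. \]
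As $\nu_{d,p}$ has $p^{a'}$ as a period, this shows that $f(x+p^{a'}) = e(-p^{a'}\xi_p)f(x)$ for all $x$. Hence $\widehat f(\lambda_p)=0$ unless $p^{a'}(\lambda_p-\xi_p) \in \Z$, which proves \eqref{local-dom}.
\end{proof}

\subsection{Truncation}

The density of $u_p$ relative to the uniform distribution on the units is $1+h_p$, where $h_p := (1-\frac1p)u_p-1$. We expand $\prod_{p \nmid d}(1+h_p)$ and keep the initial terms.

\begin{definition}
For even $d \leq R$, put
\[ g_d := \sum_r g_{d,r}, \qquad g_{d,r}(x) := \phi(d)1_{x \equiv 1\,(d)}\prod_{p \mid r}h_p(x), \]
where $r$ runs over the squarefree integers up to $R$ that are coprime to $d$.
\end{definition}

Since $|h_p| \leq 2$, the function $g_{d,r}$ is bounded by $dr \leq R^2$, and it has period $dr$. Thus $\widehat{g_d}$ is supported on rationals of denominator at most $R^2$, and
\begin{equation}\label{g-crude}
|g_d(x)| \leq \|\widehat{g_d}\|_1 \leq R^5.
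\end{equation}

\begin{lemma}\label{truncation}
Let $d \leq R$ be even and let $\denom(\lambda)=s$. There are coefficients $c(\chi)$, supported on conductors at most $R^2s$ and with $\sum_\chi|c(\chi)| \leq R^5s$, such that
\begin{equation}\label{expansion}
g_d(x)e(\lambda(x-1)) = \sum_\chi c(\chi)\chi(x)
\end{equation}
for all primes $x>\max(R,s)$, and such that for every $\chi$
\begin{equation}\label{c-K}
c(\chi) = K_d(\chi,\lambda) + O(dR^{-1/3}).
\end{equation}
Furthermore,
\begin{equation}\label{K-decay}
K_d(\lambda) \ll ds^{-1/3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ have conductor $q$. For any squarefree $r$ coprime to $d$, let $c_r(\chi)$ be the mean of $g_{d,r}(x)e(\lambda(x-1))\overline\chi(x)$ over the units modulo $drsq$. By orthogonality of characters, $c_r(\chi)=0$ unless $q \mid drs$, and
\[ g_{d,r}(x)e(\lambda(x-1)) = \sum_\chi c_r(\chi)\chi(x) \qquad\text{for } (x,drs)=1. \]
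If $r \leq R$, this sum has at most $R^2s$ non-zero coefficients, each of modulus at most $R^2$. So $c(\chi) := \sum_{r \leq R}c_r(\chi)$ satisfies \eqref{expansion} and has the stated support and size.

Put $\Lambda_p(x) := \frac{p}{p-1}1_{p \nmid x}$. Averaging over the units modulo $drsq$ amounts to multiplying by $\prod_{p \mid drsq}\Lambda_p$ and applying $\Av$. Since $\Lambda_ph_p = u_p-\Lambda_p$, we obtain from \eqref{crt} that
\[ c_r(\chi) = \prod_p(\overline{\chi_p}f_p)^\wedge(\lambda_p), \qquad f_p := \begin{cases}\nu_{d,p} & \text{if } p \mid d,\\ u_p-\Lambda_p & \text{if } p \mid r,\\ \Lambda_p & \text{otherwise.}\end{cases} \]
Let $\ell := [d,q,s]$. At a prime $p \nmid \ell$ the factor is $\Av f_p$, which is $0$ if $p \mid r$ and $1$ otherwise. Hence $c_r(\chi)=0$ unless $r \mid \ell$, and on summing over these $r$ we get exactly
\begin{equation}\label{exact}
\sum_{r \mid \ell}c_r(\chi) = K_d(\chi,\lambda).
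\end{equation}

Now let $p^k \,\|\, \ell$ with $k \geq 1$, and let $p^a \,\|\, d$ and $p^t \,\|\, q$. We claim that the factor at $p$ has modulus at most $5p^{a-k/2}$. If $k=a$, it is at most $\Av|f_p|=1$. If $k=t$, use \eqref{gauss}, noting that $\|\widehat{\Lambda_p}\|_1=2$ and so $\|\widehat{f_p}\|_1 \leq 5p^a$. Otherwise $k>\max(a,t)$ and $\denom(\lambda_p)=p^k$. As $\overline{\chi_p}f_p$ has period $p^{\max(a,t,1)}$, the factor then vanishes unless $a=t=0$ and $k=1$, in which case its modulus is at most $\frac4p+\frac1{p-1} \leq 5p^{-1/2}$. This proves the claim.

There are at most $2^{\omega(\ell)}$ squarefree $r \mid \ell$, so
\[ \sum_{r \mid \ell}|c_r(\chi)| \leq 10^{\omega(\ell)}d\ell^{-1/2} \ll d\ell^{-1/3}. \]
With \eqref{exact}, this gives \eqref{K-decay}. It also gives \eqref{c-K}, because $K_d(\chi,\lambda)-c(\chi)$ is the sum of the $c_r(\chi)$ with $r \mid \ell$ and $r>R$, and this sum is empty unless $\ell>R$.
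\end{proof}

\section{The archimedean weight}\label{sec-arch}

Put $Y := N/\log^2N$. For $\eta \in \R$ and $x>0$, set
\[ w_\eta(x) := (\pi Yx)^{-1/2}e^{-x/Y}e(\eta x), \qquad z := 1-2\pi iY\eta, \qquad V(\eta) := |z|^{-1/2}. \]
For $\rho = 1-\sigma+i\gamma$ with $0 \leq \sigma \leq \frac14$, Euler's integral gives
\begin{equation}\label{I-def}
I_\rho(\eta) := \int_0^\infty x^{\rho-1}w_\eta(x)\,dx = \frac{\Gamma(\rho-\frac12)}{\Gamma(\frac12)}\,z^{-1/2}\Big(\frac zY\Big)^{1-\rho},
\end{equation}
with principal branches. In particular $I_1(\eta) = z^{-1/2}$. Write $J := I_1$ in the unexceptional case and $J := I_1-I_{\rho_1}$ in the exceptional case.

\begin{lemma}\label{gamma}
If $|\eta| \leq Q/N$ then, with an absolute implied constant,
\[ |I_\rho(\eta)| \ll N^{-\sigma/2}V(\eta) \qquad\text{and}\qquad \Re J(\eta) \geq \tfrac14\Delta V(\eta). \]
\end{lemma}

\begin{proof}
We have $|z/Y| \leq N^{-1/2}$ and $|\arg z|<\pi/2$, so that $|(z/Y)^{1-\rho}| \leq N^{-\sigma/2}e^{\pi|\gamma|/2}$. The real part of $\rho-\frac12$ lies in $[\frac14,\frac12]$, so Stirling's formula gives $\Gamma(\rho-\frac12) \ll e^{-\pi|\gamma|/2}$. This proves the first bound.

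Next, $\Re z^{-1/2} \geq V(\eta)/\sqrt2$, which settles the second bound in the unexceptional case. In the exceptional case, \eqref{I-def} yields
\[ J(\eta) = z^{-1/2}\big(1-|z/Y|^{\sigma_1}+O(\sigma_1)\big). \]
Here $1-|z/Y|^{\sigma_1} \geq 1-T^{-\sigma_1} = 1-e^{-\Delta} \geq \Delta/2$, whereas $\sigma_1 = \Delta/\log T$. The result follows, as $T$ is large.
\end{proof}

We also record a form of partial summation.

\begin{lemma}\label{parts}
Let $E$ be a function of bounded variation on $[1,N]$ satisfying $|E(x)| \leq \delta(xN)^{1/2}$. Then $\int_1^Nw_\eta\,dE \lessapprox \delta|z|$.
\end{lemma}

\begin{proof}
On $[1,N]$ we have $w_\eta(x) \lessapprox (xN)^{-1/2}$ and $w_\eta'(x) \lessapprox |z|x^{-1}(xN)^{-1/2}$. Integrate by parts.
\end{proof}

\part{The main argument}

\section{The weighted exponential sums}\label{sec-sums}

\begin{definition}
For even $d \leq R$, define $P_d \in \mathscr{P}$ by
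\[ P_d(\theta) := \sum_{p \leq N}w_0(p)g_d(p)e((p-1)\theta)\log p. \]
\end{definition}

Call $\theta \in \R$ \emph{major} if $\theta = \lambda+\eta$ with $\lambda \in \Q$, $\denom(\lambda) \leq Q$ and $|\eta| \leq Q/N$, and \emph{minor} otherwise. Such a representation is unique, since $2Q^3<N$.

\begin{lemma}[Minor arcs]\label{minor}
If $\theta$ is minor then $P_d(\theta) \lessapprox R^{-1}$.
\end{lemma}

\begin{proof}
Let $\xi \in \Q$ have denominator at most $R^2$. Dirichlet's theorem provides a reduced fraction $b/k$ with $k \leq N/Q$ and $|\theta-\xi-b/k| \leq Q/(kN)$. As $\theta$ is minor, $\denom(\xi+b/k)>Q$, and so $k>Q/R^2 = R^{12}$. By Proposition \ref{vinogradov},
\[ \sum_{p \leq x}e(p(\theta-\xi))\log p \lessapprox R^{-6}(xN)^{1/2} \qquad (1 \leq x \leq N). \]
Lemma \ref{parts}, with $\eta=0$, now gives $\sum_{p \leq N}w_0(p)e(p(\theta-\xi))\log p \lessapprox R^{-6}$. To finish, expand $g_d$ in its Fourier series and use \eqref{g-crude}.
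\end{proof}

\begin{lemma}[Major arcs]\label{major}
If $\theta = \lambda+\eta$ is major then
\[ P_d(\theta) = K_d(\lambda)I_1(\eta) - \sum_{\rho \in \Xi}K_d(\chi_\rho,\lambda)I_\rho(\eta) + O(dR^{-1/3}). \]
\end{lemma}

\begin{proof}
Here $|z| \ll Q$. For $\chi$ of conductor at most $T$, Lemmas \ref{pnt} and \ref{parts} therefore give
\begin{equation}\label{one-char}
\sum_{p \leq N}w_\eta(p)\chi(p)\log p = 1_{\chi=\chi_0}I_1(\eta) - \sum_{\substack{\rho \in \Xi\\ \chi_\rho=\chi}}I_\rho(\eta) + \tilde O(Q/T).
\end{equation}
We have extended $\tilde O(T)$ integrals from $[1,N]$ to $(0,\infty)$, at a cost of $\tilde O(N^{-1/2})$ each; this is acceptable because $T \leq N^{1/4}$.

Now
\[ e(\eta)P_d(\theta) = \sum_{p \leq N}w_\eta(p)\,g_d(p)e(\lambda(p-1))\log p. \]
Since $P_d \lessapprox R^5$ by \eqref{g-crude}, deleting the factor $e(\eta)$ costs $\tilde O(R^5Q/N)$. Substitute \eqref{expansion} on the right. That identity may fail for $p \leq Q$, but these primes contribute $\tilde O(R^5Q^2N^{-1/2})$ both before and after the substitution. The conductors that occur are at most $R^2Q \leq T$, so \eqref{one-char} applies and gives
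\[ P_d(\theta) = c(\chi_0)I_1(\eta) - \sum_{\rho \in \Xi}c(\chi_\rho)I_\rho(\eta) + \tilde O(R^5Q^2/T). \]
The error term is $\tilde O(R^{-7})$. Finally, $|I_1(\eta)|+\sum_{\rho \in \Xi}|I_\rho(\eta)| \ll 1$ by Lemma \ref{gamma} and \eqref{scale-facts}, so \eqref{c-K} completes the proof.
\end{proof}

\section{Completion of the proof}\label{sec-end}

For every positive even $d$, define
\[ \kappa_d(\theta) := \sup_{\lambda \in \Q}K_d(\lambda)V(\theta-\lambda). \]
This function has period $1$. By \eqref{K-basic} it takes values in $[0,1]$, and $\kappa_d(0)=1$.

\begin{proposition}\label{key}
There is an absolute constant $C \geq 1$, independent of $\eps_0$, with the following property. Let $d \leq R$ be a multiple of $2q_1$, and let $d_\rho,\xi_\rho$ be the numbers $d',\xi$ that Lemma \ref{domination} attaches to $d$ and $\chi_\rho$. Then, for all $\theta$,
\[ \frac{\Delta}{4}\kappa_d(\theta) \leq \Re P_d(\theta) + C\sum_{\rho \in \Xi'}N^{-\sigma/2}\Big(\frac{d}{d_\rho}\Big)^{1/3}\kappa_{d_\rho}(\theta-\xi_\rho) + O(dR^{-1/3}). \]
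\end{proposition}

\begin{proof}
If $\denom(\lambda)>Q$ then $K_d(\lambda) \ll dQ^{-1/3}$, by \eqref{K-decay}. If $|\theta-\lambda|>Q/N$ then $V(\theta-\lambda) \lessapprox Q^{-1/2}$. In either case $K_d(\lambda)V(\theta-\lambda) \ll dR^{-1/3}$. For minor $\theta$ this covers every $\lambda$, and the proposition follows from Lemma \ref{minor}.

Let $\theta = \lambda+\eta$ be major. The same remark applies to every rational other than $\lambda$, so
\begin{equation}\label{kappa-major}
\kappa_d(\theta) \leq K_d(\lambda)V(\eta) + O(dR^{-1/3}).
\end{equation}
In the exceptional case we have $K_d(\chi_{\rho_1},\lambda) = K_d(\lambda)$, because $q_1 \mid d$. In both cases, then, Lemma \ref{major} says that
\[ K_d(\lambda)J(\eta) = P_d(\theta) + \sum_{\rho \in \Xi'}K_d(\chi_\rho,\lambda)I_\rho(\eta) + O(dR^{-1/3}). \]
By Lemma \ref{gamma}, the left side has real part at least $\frac14\Delta K_d(\lambda)V(\eta)$. By Lemmas \ref{domination} and \ref{gamma},
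\begin{align*}
|K_d(\chi_\rho,\lambda)I_\rho(\eta)| &\leq CN^{-\sigma/2}(d/d_\rho)^{1/3}K_{d_\rho}(\lambda-\xi_\rho)V(\theta-\lambda)\\
&\leq CN^{-\sigma/2}(d/d_\rho)^{1/3}\kappa_{d_\rho}(\theta-\xi_\rho).
\end{align*}
Combining these estimates with \eqref{kappa-major} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Take $\eps_0 := 1/(8C)$, and let $\mathscr{F}$ consist of the functions $F_d := d^{-1/3}\kappa_d$, where $d$ runs over the positive multiples of $2q_1$. We verify \eqref{contract} with $\eps$ a suitable constant multiple of $R^{-1/18}$.

If $d>R^{1/6}$ then $F_d \leq R^{-1/18}$, so we may take $P=0$ and an empty sum. If $d \leq R^{1/6}$, multiply the inequality of Proposition \ref{key} by $4\Delta^{-1}d^{-1/3}$. Since $\Delta^{-1} \ll q_1 \leq d$, we get
\[ F_d(\theta) \leq \Re P(\theta) + \sum_{\rho \in \Xi'}\alpha_\rho F_{d_\rho}(\theta-\xi_\rho) + O(d^{5/3}R^{-1/3}), \]
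where $P \in \mathscr{P}$ and $\alpha_\rho := 4C\Delta^{-1}N^{-\sigma/2}$. Each $F_{d_\rho}$ lies in $\mathscr{F}$, as $d \mid d_\rho$. We have $\sum\alpha_\rho \leq \frac12$ by \eqref{scale-facts}, and the error term is $O(R^{-1/18})$. Thus \eqref{contract} holds throughout $\mathscr{F}$.

Lastly, \eqref{scale-facts} gives $F_{2q_1}(0) = (2q_1)^{-1/3} \gg R^{-1/36}$. Therefore
\[ \eps/F_{2q_1}(0) \ll R^{-1/36} = T^{-1/1440} \leq N^{-c_2/1440}. \]
This proves Theorem \ref{family}, and with it Theorems \ref{vdc} and \ref{main}.
\end{proof}

\emph{Remark.} On GRH the list $\Xi$ is empty. Lemmas \ref{minor} and \ref{major} then show directly that $\Re P_2 \geq -O(R^{-1/3})$ and $P_2(0) = 1+O(R^{-1/3})$, which is all that Theorem \ref{vdc} requires. The unconditional proof adds to this only Propositions \ref{criterion} and \ref{density}, Lemmas \ref{scale}, \ref{domination} and \ref{gamma}, and the present section.

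\end{document}
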